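\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\Disk}{\mathbb{B}}
\newcommand{\Arm}{\mathrm{Arm}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dvol}{\,\mathrm{dvol}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A short proof of the Jacobian formula\\ for conformal barycenter sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Cantarella and Schumacher on which conformal barycenter sampling of closed $n$-gons in $\R^d$ is based. The theorem says that the conformal opening map is a diffeomorphism and expresses its Jacobian by two $d\times d$ determinants. We differentiate the equation of a chord of the unit sphere and project along that chord. This puts the differential in block triangular form, and the Jacobian can be read off. The argument is self-contained and includes the existence and uniqueness of the conformal barycenter. It covers all dimensions, edgelengths and metrics of the original theorem, and it extends the formula from polygons with distinct edge directions to all closed polygons that do not lie in a line.

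\medskip
\noindent\textbf{MSC-2020 classification:} 60D05, 51B10, 65D18
\end{abstract}

\section{Introduction}

We study polygons in $\R^d$ with prescribed edgelengths $r_1,\dots,r_n$. Up to translation, such a polygon is a list of unit vectors $y_1,\dots,y_n$, and it is closed when $\sum_i r_i\,y_i=0$. Our aim is to give a simple derivation of the change of variables that turns integrals over closed polygons into integrals over open ones.

Such integrals are the ensemble averages of a freely jointed ring polymer, and they are usually estimated by random sampling. Equilateral polygons in $\R^3$ can be sampled directly~\cite{CDSU}, using the symplectic geometry of Kapovich and Millson~\cite{KM}. For arbitrary dimension and edgelengths, Cantarella and Schumacher~\cite{CoBarS} introduced conformal barycenter sampling. They draw the edge directions independently, close the polygon by a M\"obius transformation, and correct the bias by a weight. The weight comes from their main theorem~\cite[Theorem~10]{CoBarS}, which evaluates a Jacobian determinant of size $n(d-1)$ in closed form.

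The only proof of this theorem that we know is the original one, which takes seven lemmas and two propositions. Its length has two sources. First, the M\"obius transformation is extended off the sphere and differentiated in both arguments, and the quotient of the two derivative matrices is verified in trigonometric coordinates. Second, the Gram determinant is embedded in a matrix of size $(n+1)d$, whose evaluation requires an explicit tangent projector and two Schur complements.

Neither computation is needed. The transformation has the form $x=w+\lambda\,(w+y)$, and all of its nonlinearity is in the scalar $\lambda$. Projecting along $w+y$ removes the derivative of $\lambda$, so we never calculate it. The projection does not distort tangent vectors, because a chord meets the sphere at the same angle at both ends (Lemma~\ref{lem:edge}). What remains of the differential is the identity on the tangent space of the closed polygons, so only its $d\times d$ normal block matters. Together with the description of the normal space (Lemma~\ref{lem:normal}), this is the whole calculation of the Jacobian (Theorem~\ref{thm:main}).

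The ingredients are not new individually. The description of M\"obius transformations by chords appears in Kato and McCullagh~\cite{KMc} and in~\cite[Section~2.1]{CS22}. Comparing the two ends of a chord is the device in Newton's proof of the shell theorem and in Schwarz's interpretation of the Poisson kernel (see~\cite[Section~6.2.1]{Art}). The reduction to a normal block is the linear algebra behind the coarea formula and the Faddeev--Popov determinant~\cite{FP}. The matrix $H$ below is known as the linearization of the barycenter equation~\cite{DE,Pet,CS22,BP}. Our contribution is to use the projection along the chord while $w$ moves as well as $y$, and to see that the theorem then follows at once.

\section*{Acknowledgments}

The theorem and most of the notation are due to Cantarella and Schumacher. Two steps of their proof are kept: splitting off the conformal factors, and using closedness to cancel the terms containing $w$ in~\eqref{eq:LC}.

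\section{Opening and Closing Polygons Along Chords}

Fix $d\ge2$, $n\ge3$, and positive numbers $r_1,\dots,r_n$ and $\varrho_1,\dots,\varrho_n$. Put $R=\sum_i r_i$ and assume, as in~\cite{CoBarS}, that every $r_i<R/2$. Let $\Sphere$ be the unit sphere and $\Disk$ the open unit ball of $\R^d$. The spaces of open and closed polygons are
\[
\Arm=\Sphere^n
\quad\text{and}\quad
\Pol=\Bigl\{\,y\in\Arm \Bigm| \sum\nolimits_i r_i\,y_i=0\,\Bigr\}.
\]
The ball carries the Euclidean metric. On $T_y\Arm=y_1^\perp\times\dots\times y_n^\perp$ we use the metric $g_\varrho(\xi,\eta)=\sum_i\varrho_i^2\ip{\xi_i,\eta_i}$, and on $\Pol$ we use its restriction.

\begin{definition}
For $x\in\Arm$, the \emph{mass} of a point $z\in\Sphere$ is the sum of the $r_i$ with $x_i=z$. We call $x$ \emph{stable} if every mass is less than $R/2$. Let $\Arm^s$ be the set of stable polygons and $\Arm^\times$ the set of polygons with pairwise distinct directions. Put $\Pol^s=\Pol\cap\Arm^s$ and $\Pol^\times=\Pol\cap\Arm^\times$.
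\end{definition}

The sets $\Arm^\times\subset\Arm^s$ are open in $\Arm$, since a small perturbation keeps distinct directions distinct. A stable polygon has at least three distinct directions.

For $w\in\Disk$ we always write $q=1-|w|^2$. The \emph{shift map} of~\cite{CoBarS}, which is the hyperbolic translation taking $w$ to $0$, acts on $z\in\Sphere$ by
\begin{equation}\label{eq:shift}
\sigma(w,z)=\frac{q\,z-2\,(1-\ip{w,z})\,w}{|z-w|^2}=q\,\frac{z-w}{|z-w|^2}-w .
\end{equation}
The two expressions agree because $2(1-\ip{w,z})=q+|z-w|^2$. We apply $\sigma(w,\cdot)$ to a polygon one direction at a time.

\begin{definition}
The \emph{opening map} on $\Disk\times\Pol$ is $\op(w,y)=\sigma(-w,y)$. A point $w\in\Disk$ is a \emph{conformal barycenter} of $x\in\Arm$ if $\sum_i r_i\,\sigma(w,x_i)=0$.
\end{definition}

(In~\cite{CoBarS} the same equation is written with the directors $V_{x_i}(w)=\frac q2\,\sigma(w,x_i)$.) We will use nothing about $\sigma$ beyond~\eqref{eq:shift}. It shows that $x=\op(w,y)$ is given by
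\begin{equation}\label{eq:chord}
x_i=w+\lambda_i\,p_i,
\qquad\text{where}\qquad
p_i=w+y_i
\quad\text{and}\quad
\lambda_i=\frac{q}{|p_i|^2}>0 .
\end{equation}
Since $-y_i=w-p_i$, the next lemma says that $x_i$ and $-y_i$ are the ends of a chord through $w$ with direction $p_i$.

\begin{lemma}\label{lem:chord}
Let $w\in\Disk$ and $y\in\Arm$, and define $x$ by~\eqref{eq:chord}. Then
\[
|x_i|=1,\qquad \sigma(w,x_i)=y_i,\qquad |x_i-x_j|^2=\lambda_i\lambda_j\,|y_i-y_j|^2 .
\]
\end{lemma}

\begin{proof}
We have $|\lambda_ip_i|^2=\lambda_i q$, and $|p_i-w|=1$ gives $2\ip{w,p_i}+q=|p_i|^2$. Hence
\[
|x_i|^2=|w|^2+\lambda_i\bigl(2\ip{w,p_i}+q\bigr)=|w|^2+q=1,
\qquad
\sigma(w,x_i)=q\,\frac{\lambda_ip_i}{\lambda_iq}-w=y_i .
\]
As $y_i-y_j=p_i-p_j$, both sides of the last identity expand to $\lambda_iq+\lambda_jq-2\lambda_i\lambda_j\ip{p_i,p_j}$.
\end{proof}

The lemma applies to $-w$ as well, so $\sigma(w,\cdot)$ and $\sigma(-w,\cdot)$ are inverse bijections of $\Sphere$. In particular, they preserve $\Arm^s$ and $\Arm^\times$.

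The following result of Douady and Earle~\cite{DE} is quoted without proof in~\cite{CoBarS}. It plays no part in calculating the Jacobian, but it makes $\op$ a bijection, so we include a proof. Existence is the usual minimization argument (compare~\cite{CS22,Lau}). Uniqueness is adapted from the uniqueness of doubly stochastic matrix scalings~\cite{SK}. Matrix scaling is also used to center points on a sphere by Spalding-Jamieson and Stock~\cite[Section~3]{SJS}.

\begin{proposition}\label{prop:bary}
Every $x\in\Arm^s$ has exactly one conformal barycenter $w_*(x)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:shift}, the function $\Phi(w)=\sum_i r_i\log\bigl(|x_i-w|^2/q\bigr)$ on $\Disk$ has gradient $-\frac2q\sum_i r_i\,\sigma(w,x_i)$. Let $w$ tend to a point $z\in\Sphere$, whose mass is some $m<R/2$. We have $|z-w|\ge1-|w|\ge q/2$, and $|x_i-w|$ stays away from $0$ if $x_i\ne z$. Hence
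\[
\Phi(w)\ge(2m-R)\log q-\mathrm{const}\longrightarrow+\infty .
\]
So $\Phi$ attains a minimum in $\Disk$, and the minimizer is a conformal barycenter.

Now suppose that $y=\sigma(w,x)$ and $y'=\sigma(w',x)$ are both closed. Let $\lambda_i$ and $\lambda_i'$ be the corresponding factors in~\eqref{eq:chord}, and put $t_i=\lambda_i/\lambda_i'$. Lemma~\ref{lem:chord} gives $|y_i'-y_j'|^2=t_it_j\,|y_i-y_j|^2$. Closedness gives $\sum_j r_j|y_i-y_j|^2=\sum_j r_j(2-2\ip{y_i,y_j})=2R$, and likewise for $y'$. Therefore
\[
\sum\nolimits_j r_j\,|y_i-y_j|^2\,(t_it_j-1)=0\qquad\text{for each } i .
\]
Multiply by $r_i\log t_i$, sum over $i$, and symmetrize in $i$ and $j$:
\[
\sum\nolimits_{i,j} r_ir_j\,|y_i-y_j|^2\,(t_it_j-1)\log(t_it_j)=0 .
\]
No term is negative, so $t_it_j=1$ whenever $y_i\ne y_j$. Given $i$, choose $j,k$ with $y_i,y_j,y_k$ distinct. Then $t_it_j=t_it_k=t_jt_k=1$, so $t_i=1$ and $\lambda_i=\lambda_i'$. Now~\eqref{eq:chord} yields $y_i-y_i'=(1+1/\lambda_i)(w'-w)$. Summing with the weights $r_i$ gives $w'=w$.
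\end{proof}

The equation $\op(w,y)=x$ is equivalent to $y=\sigma(w,x)$, and for stable $x$ this $y$ is closed exactly when $w=w_*(x)$. Thus
\begin{equation}\label{eq:bij}
\op\colon\Disk\times\Pol^s\to\Arm^s
\quad\text{and}\quad
\op\colon\Disk\times\Pol^\times\to\Arm^\times
\end{equation}
are bijections. Their inverse is the \emph{closure map} $\cl(x)=\bigl(w_*(x),\sigma(w_*(x),x)\bigr)$.

\section{Calculating the Jacobian}

The Jacobian $J\op=\sqrt{\det(D\op^*\,D\op)}$ is the absolute value of the determinant of $D\op$ in orthonormal bases. We express it by the two $d\times d$ matrices
\[
H=\sum_{i=1}^n r_i\,(I_d-y_iy_i^{\mathsf T})
\quad\text{and}\quad
\Gamma=\sum_{i=1}^n \frac{r_i^2}{\varrho_i^2}\,(I_d-y_iy_i^{\mathsf T}).
\]

\begin{theorem}\label{thm:main}
At every $(w,y)\in\Disk\times\Pol^s$, and in particular on $\Disk\times\Pol^\times$,
\begin{equation}\label{eq:main}
J\op(w,y)=\left(\frac{2}{1-|w|^2}\right)^{d}\,\frac{\det H}{\sqrt{\det\Gamma}}\,
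\left(\prod_{i=1}^n\frac{1-|w|^2}{|w+y_i|^2}\right)^{d-1}>0 .
\end{equation}
Evaluating this takes $O(n)$ time and memory when $d$ is fixed. Both maps in~\eqref{eq:bij} are diffeomorphisms with inverse $\cl$.
\end{theorem}

The assertions about $\Pol^\times$ and $\Arm^\times$ make up~\cite[Theorem~10]{CoBarS}. We need one lemma about a single edge and one about the closure condition.

\subsection{The projection along a chord}

Fix $(w,y)\in\Disk\times\Arm$ and define $x$ by~\eqref{eq:chord}. Since $\ip{y_i,p_i}=1+\ip{w,y_i}>0$, we can project $\R^d$ onto $y_i^\perp$ along $p_i$:
\[
\Pi_i\,u=u-\frac{\ip{y_i,u}}{\ip{y_i,p_i}}\,p_i .
\]
A dot will denote the derivative in a direction $(\dot w,\dot y)\in\R^d\times T_y\Arm$.

\begin{lemma}\label{lem:edge}
The map $\Pi_i$ restricts to an isometry from $x_i^\perp$ onto $y_i^\perp$, and
\begin{equation}\label{eq:edge}
\lambda_i^{-1}\,\Pi_i\,\dot x_i=\dot y_i+C_i\,\dot w,
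\qquad\text{where}\quad
C_i\,u=\frac2q\,\bigl(\ip{y_i,p_i}\,u-\ip{y_i,u}\,p_i\bigr)\in y_i^\perp .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $i$. By~\eqref{eq:chord}, $x+y=(1+\lambda)\,p$, and $x-y$ is orthogonal to this vector because $|x|=|y|$. So the reflection in the hyperplane $p^\perp$ sends $x$ to $-y$, and it maps $x^\perp$ isometrically onto $y^\perp$. It changes each vector by a multiple of $p$, so on $x^\perp$ it agrees with $\Pi$.

The product rule applied to $x=w+\lambda\,(w+y)$ gives
\[
\dot x=\lambda\,\dot y+(1+\lambda)\,\dot w+\dot\lambda\,p .
\]
The projection $\Pi$ fixes $\dot y$ and annihilates $p$. Hence $\lambda^{-1}\Pi\dot x=\dot y+(1+1/\lambda)\,\Pi\dot w$. This is~\eqref{eq:edge}, because $1+1/\lambda=(q+|p|^2)/q=2\ip{y,p}/q$.
\end{proof}

\subsection{Determinant of the normal block}

Let $L\colon T_y\Arm\to\R^d$, $L\eta=\sum_i r_i\,\eta_i$, be the derivative of $y\mapsto\sum_i r_i\,y_i$.

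\begin{lemma}\label{lem:normal}
For $y\in\Pol^s$, the matrices $H$ and $\Gamma$ are positive definite. The set $\Pol^s$ is a smooth submanifold of $\Arm$ with tangent space $\ker L$, and $N=L^*\,\Gamma^{-1/2}$ maps $\R^d$ isometrically onto the normal space $(\ker L)^\perp$.
\end{lemma}

\begin{proof}
For a unit vector $u$, both $\ip{u,Hu}$ and $\ip{u,\Gamma u}$ are positive combinations of the numbers $1-\ip{y_i,u}^2\ge0$. These cannot all vanish, since three distinct directions do not fit in $\{u,-u\}$.

The adjoint of $L$ with respect to $g_\varrho$ is $(L^*u)_i=r_i\,\varrho_i^{-2}\,(I_d-y_iy_i^{\mathsf T})\,u$, so $LL^*=\Gamma$. Thus $L$ is surjective, and the regular value theorem applies. Finally, $N^*N=\Gamma^{-1/2}\,\Gamma\,\Gamma^{-1/2}=I_d$, and the image of $N$ is that of $L^*$, which is $(\ker L)^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compose $D\op(w,y)$ with the map $T_x\Arm\to T_y\Arm$ that acts on the $i$-th factor by $\lambda_i^{-1}\Pi_i$. By Lemma~\ref{lem:edge}, this map divides volumes by $\prod_i\lambda_i^{d-1}$, and the composition is
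\[
A\colon\R^d\times\ker L\to T_y\Arm,
\qquad
A(\dot w,\dot y)=C\dot w+\dot y,
\]
where $Cu=(C_1u,\dots,C_nu)$. Since $\sum_i r_i\,y_i=0$, we have
\begin{equation}\label{eq:LC}
LCu=\frac2q\sum_{i=1}^n r_i\,\Bigl(\bigl(1+\ip{w,y_i}\bigr)\,u-\ip{y_i,u}\,(w+y_i)\Bigr)=\frac2q\,Hu .
\end{equation}
By Lemma~\ref{lem:normal}, the map $(u,\eta)\mapsto Nu+\eta$ identifies $\R^d\times\ker L$ isometrically with $T_y\Arm$. In these coordinates,
\[
A=\begin{pmatrix}N^*C&0\\ \ast&I\end{pmatrix},
\qquad
N^*C=\Gamma^{-1/2}LC=\frac2q\,\Gamma^{-1/2}H .
\]
Therefore
\[
J\op(w,y)=|\det A|\,\prod_{i=1}^n\lambda_i^{d-1}
=\Bigl(\frac2q\Bigr)^d\,\frac{\det H}{\sqrt{\det\Gamma}}\,\prod_{i=1}^n\lambda_i^{d-1}>0,
\]
which is~\eqref{eq:main}.

One pass through the edges accumulates $H$, $\Gamma$ and the product in $O(nd^2)$ operations, and the two determinants take $O(d^3)$ more. Beyond the input, $O(d^2)$ numbers are stored. Lastly, the maps in~\eqref{eq:bij} are smooth bijections whose differential is everywhere invertible. By the inverse function theorem, they are diffeomorphisms.
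\end{proof}

\subsection{Sampling weights}

We now check that $\Pol^s$ is all of $\Pol$ for the purposes of integration. If a closed polygon $y$ gives mass $m\ge R/2$ to a point $z$, then
\[
0=\sum\nolimits_i r_i\ip{y_i,z}\ge m-(R-m)\ge0 .
\]
So $m=R/2$ and every $y_i$ is $\pm z$. Hence $\Pol\setminus\Pol^s$ consists exactly of the closed polygons that lie in a line, and these form finitely many copies of $\Sphere$. Since every $r_i<R/2$, they can occur only if $n\ge4$. In that case $\dim\Sphere=d-1$ is less than $\dim\Pol^s=n(d-1)-d$, so they have volume zero. Changing variables and applying Fubini's theorem, we recover the integration formula of~\cite{CoBarS}.

\begin{corollary}
Let $f\colon\Pol\to\R$ and $\chi\colon\Disk\to\R$ be integrable, with $\int_\Disk\chi=1$. Then, writing $(w,y)=\cl(x)$,
\[
\int_{\Pol}f\dvol=\int_{\Arm^s}f(y)\,\frac{\chi(w)}{J\op(w,y)}\dvol(x).
\]
\end{corollary}

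The choice made in~\cite{CoBarS} is $\chi$ proportional to $q^{\,n(d-1)-d}$. By~\eqref{eq:main}, the weight $\chi/J\op$ is then a constant multiple of
\[
\frac{\sqrt{\det\Gamma}}{\det H}\,\prod_{i=1}^n|w+y_i|^{2(d-1)} .
\]

\section{An Example}

The constants in~\eqref{eq:main} can be tested by hand on planar equilateral triangles. Let $d=2$, $n=3$ and $r=(1,1,1)$, let $\varrho$ be arbitrary, and identify $\R^2$ with $\mathbb{C}$. The directions of a closed triangle are the three cube roots of $y_1^3$, in either cyclic order. So $\Pol$ is a pair of circles, each of length $2\pi|\varrho|$, and $\prod_i(w+y_i)=w^3+y_1^3$. The Cauchy--Binet formula gives $\det H=\frac94$ and $\det\Gamma=\frac34\,|\varrho|^2/(\varrho_1\varrho_2\varrho_3)^2$. Hence
\[
J\op(w,y)=6\sqrt3\;\frac{\varrho_1\varrho_2\varrho_3}{|\varrho|}\;\frac{1-|w|^2}{|w^3+y_1^3|^2}.
\]
The mean of $|w^3+y_1^3|^{-2}$ over $y_1\in\Sphere$ is $(1-|w|^6)^{-1}$. With $s=|w|^2$, we obtain
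\[
\int_{\Disk\times\Pol}J\op\dvol
=4\pi\cdot6\sqrt3\,\varrho_1\varrho_2\varrho_3\cdot\pi\int_0^1\frac{\mathrm{d}s}{1+s+s^2}
=(2\pi)^3\,\varrho_1\varrho_2\varrho_3 ,
\]
since the last integral is $\pi/(3\sqrt3)$. This is the volume of the torus $\Arm$, as Theorem~\ref{thm:main} requires.

\section{Conclusion}

We have derived the Jacobian of the opening map from the product rule, a reflection and a block triangular determinant. The proof also explains the factors in~\eqref{eq:main}. The number $\lambda_i^{d-1}$ compares area at the two ends of the $i$-th chord. The factor $(2/q)^d\det H$ measures how quickly the polygon opens when $w$ moves. The factor $1/\sqrt{\det\Gamma}$ converts volume in the space of end-to-end vectors into volume normal to $\Pol$. The determinants have size $d$ because closure consists of $d$ equations, and this is why the weights can be computed in linear time.

The theorem bounds the cost of one weighted sample, but it does not bound the number of samples needed. The experiments in~\cite{CoBarS} suggest that, for equilateral polygons in $\R^3$, reweighting increases this number only by a bounded factor. It would be interesting to derive such a bound from~\eqref{eq:main}.

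\end{document}
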